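\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}}
\newenvironment{pf}{\paragraph{Proof}}{\par\medskip}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
\numberwithin{equation}{section}

\title{The $g$-theorem for pseudomanifolds\\ fails numerically in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

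\begin{abstract}
An oriented pseudomanifold determines an Artinian Gorenstein algebra. In
characteristic~2 this algebra has the hard Lefschetz property, so its
Hilbert function is the $h$-vector of a simplicial polytope. Adiprasito
and Hakavuori have shown that the Lefschetz property can fail in
characteristic~0. We prove that its numerical consequences fail as well.
We construct an oriented normal pseudomanifold whose Gorenstein algebra
has a $g$-vector violating Macaulay's inequality. The main ingredient is
a rational homology sphere whose $g$-numbers near the middle degree are
an arbitrarily small fraction of those of a generically rigid subcomplex.

Section~\ref{sec:appl} gives consequences for face numbers and for
Gorenstein face rings. The $g$-conjecture for rational homology spheres
themselves is not settled here; \ref{ssec!open} explains the step that is
missing.
\end{abstract}

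\section{The theorem}

Fix an integer $d$ and a finite set $V$ of more than $d$ vertices. Let
$\theta=(\theta_1,\dots,\theta_d)$ and $\ell$ be linear forms in variables
$x_v$, $v\in V$, with independent indeterminate coefficients. We work over
a field $\K$ of characteristic~0 containing these coefficients, and set
\[
S=\K[x_v\mid v\in V]/(\theta).
\]
Write $x_\si=\prod_{v\in\si}x_v$, and $[F]$ for the minor of $\theta$ on
an ordered $d$-element set $F$. A {\em cycle} is an integral simplicial
cycle $\mu=\sum\mu_FF$ whose simplexes have $d$ vertices.

For $G=(v_0,\dots,v_d)$, let $p_G$ be the solution of $\theta=0$ with
coordinate $(-1)^i[G\setminus v_i]$ at $v_i$ and zero outside $G$. A
monomial is nonzero at $p_G$ exactly when its support lies in $G$.

\begin{lemma}\label{lem!vol}
For each cycle $\mu$ there is a unique linear map $\vol_\mu\colon S_d\to\K$
with $\vol_\mu(x_F)=\mu_F/[F]$ for every $F$. It is additive in $\mu$, and
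kills every monomial whose support lies in no simplex of $\mu$. Moreover,
$\vol_{\partial G}$ is a nonzero multiple of evaluation at $p_G$.
\end{lemma}

\begin{pf}
Suppose that a monomial of degree $d$ has support $\tau$ and is divisible
by $x_v^2$. Some combination of the $\theta_i$ has coefficient 1 at $v$ and
0 on $\tau\setminus v$. It rewrites the monomial in terms of monomials with
support strictly containing $\tau$. By induction the monomial is a
combination of the $x_F$ with $F\supset\tau$. This gives uniqueness,
additivity and the vanishing statement. For $\mu=\partial G$, the map
$f\mapsto f(p_G)/x_G(p_G)$ takes the required values. Every cycle is a
combination of such boundaries, which gives existence. \QED
\end{pf}

\begin{defn}
The {\em Gorenstein algebra} $B(\mu)$ is the quotient of $S$ by the largest
homogeneous ideal whose part of degree $d$ is killed by $\vol_\mu$. Its
{\em $g$-numbers} are
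\[
g_j(\mu)=\dim B(\mu)_j-\dim B(\mu)_{j-1}.
\]
For any simplicial complex $K$, let $g_j(K)$ be the coefficient of $t^j$ in
$(1-t)^{d+1}$ times the Hilbert series of the face ring $\K[K]$. In terms
of face numbers,
\[
g_j(K)=\sum_{i=0}^j(-1)^{j-i}\binom{d+1-i}{j-i}f_{i-1}(K).
\]
The {\em stress number} $s_j(K)$ is the dimension of
$\K[K]/(\theta,\ell)$ in degree $j$.
\end{defn}

\begin{rem}\label{rem!known}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item These constructions are standard; see \cite{AM} and \cite{APP}.
Adding unused vertices to $V$ does not change the Hilbert function of
$B(\mu)$, and we do so freely.

\item A {\em rational homology sphere} is a complex $\Si$ of dimension
$d-1$ in which the link of each face $\si$, including $\emptyset$, has the
rational homology of $S^{d-1-|\si|}$. Equivalently, $\Q[\Si]$ is Gorenstein
and each vertex lies in a minimal nonface (\cite{S}, II.5). For its
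fundamental cycle we have $B([\Si])=\K[\Si]/(\theta)$. The Hilbert function
is then the $h$-vector of $\Si$, and the two meanings of $g_j$ agree.

\item Suppose that the nonzero coefficients of $\mu$ are $\pm1$, and that
each {\em ridge} (face with $d-1$ vertices) lies in exactly two facets. For
a face $\tau$ with $|\tau|\le d-2$, let $X_\tau$ be the graph of facets
containing $\tau$, two being adjacent if they share a ridge. We call $\mu$
an {\em oriented normal pseudomanifold} if every $X_\tau$ is connected,
including $X_\emptyset$.

\item Write $a^{\langle k\rangle}$ for Macaulay's bound, the largest
dimension in degree $k+1$ of a standard graded algebra having dimension $a$
in degree $k$. It is attained by the quotient by a lexicographic ideal
generated in degrees $\le k$ (\cite{BH}, 4.2). In characteristic~2,
Papadakis and Petrotou \cite{PP} for homology spheres, and Adiprasito,
Papadakis and Petrotou \cite{APP} for pseudomanifolds, proved that $\ell$
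is a Lefschetz element of $B$. Hence in that characteristic
\begin{equation}
g_j=\dim(B/\ell)_j \ \hbox{ for } j\le d/2, \qquad
g_{k+1}\le g_k^{\langle k\rangle} \ \hbox{ for } 2\le k+1\le d/2.
\label{eq!two}
\end{equation}
\end{enumerate}
\end{rem}

We need to know how $B(\mu)$ changes when boundaries of simplexes are added
to $\mu$.

\begin{lemma}\label{lem!add}
Let $\mu$ be a cycle on a complex $\Gamma$, and let $G_1,\dots,G_r$ be sets
of $d+1$ vertices. Assume that each $G_i$ has a nonempty subset $\rho_i$ of
at most $e$ elements that is not a face of $\Gamma$ and lies in no $G_l$
with $l<i$. Set $\nu=\mu+\sum\pm\partial G_i$, with any signs.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $j\le d-e$, a form $f\in S_j$ is zero in $B(\nu)$ if and only if it
is zero in $B(\mu)$ and vanishes at every $p_{G_i}$.
\item If $e\le j\le d-e$ then $\dim B(\nu)_j=\dim B(\mu)_j+r$.
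\end{enumerate}
\end{lemma}

\begin{pf}
In any degree $\ge e$, choose a monomial $y_i$ with support $\rho_i$. It is
zero in $B(\mu)$, vanishes at $p_{G_l}$ for $l<i$, and is nonzero at
$p_{G_i}$.

The ``if'' in (i) follows from Lemma~\ref{lem!vol}. Conversely, let $f$ be
zero in $B(\nu)$, and take the $y_i$ of degree $d-j$. The equations
$\vol_\nu(fy_i)=0$ for $i=r,r-1,\dots,1$ give in turn $f(p_{G_i})=0$. Then
$\vol_\mu(fy)=\vol_\nu(fy)=0$ for all $y\in S_{d-j}$.

By (i), $B(\nu)_j$ is the image of $S_j$ in $B(\mu)_j\oplus\K^r$. Taking the
$y_i$ of degree $j$ shows that this image contains $\K^r$, which proves
(ii). \QED
\end{pf}

The next lemma says that Macaulay's bound is very sensitive near the
Hilbert function of a fixed complete intersection in many variables.

\begin{lemma}\label{lem!mac}
Fix positive integers $m,N,k,u$ and an integer $u'$, and define
$\gamma_j=\gamma_j(n)$ by $\sum\gamma_jt^j=(1-t^N)^m/(1-t)^n$. Then
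\[
(\gamma_{k+1}-u')-(\gamma_k-u)^{\langle k\rangle}\to\infty
\quad\hbox{as } n\to\infty.
\]
\end{lemma}

\begin{pf}
We use universal lexicographic ideals (compare \cite{MH}). Given
$1\le e_0\le\dots\le e_{s-1}$ with $s\le n$, define monomials in
$z_1,\dots,z_n$ by
\[
w_0=z_1^{e_0},\qquad w_r=(w_{r-1}/z_r)\,z_{r+1}^{e_r-e_{r-1}+1}.
\]
Then $w_r$ is the lexicographically first monomial of degree $e_r$ outside
$(w_0,\dots,w_{r-1})$. So the $w_r$ generate a lexicographic ideal. It is
the direct sum of the spaces $w_r\K[z_{r+1},\dots,z_n]$, and has Hilbert
series $\sum_r t^{e_r}(1-t)^r/(1-t)^n$.

We claim that there are $e_0\le\dots\le e_{s-1}\le k$ and an integer $q$,
independent of $n$, such that
\begin{equation}
1-(1-t^N)^m\equiv\sum_{r<s}t^{e_r}(1-t)^r+qt^{k+1}\mod t^{k+2}.
\label{eq!lex}
\end{equation}
For $k=0$ take $s=0$. Given (\ref{eq!lex}) for $k$, take $n$ large and
compare the lexicographic ideal with a complete intersection of $m$ forms
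of degree $N$. The two ideals have equal dimension in degree $k$, so
Macaulay's theorem gives $q\ge0$. Appending $q$ copies of $k+1$ to the list
proves the claim for $k+1$.

Now append instead $u$ copies of $k$. For $n\ge s+u$ we get a lexicographic
ideal generated in degrees $\le k$, whose quotient has dimension
$\gamma_k-u$ in degree $k$. Reading off its dimension in degree $k+1$ gives
\[
(\gamma_k-u)^{\langle k\rangle}=\gamma_{k+1}+q-\sum_{r=s}^{s+u-1}(n-r)
\le\gamma_{k+1}+q+s-n. \QED
\]
\end{pf}

\begin{theorem}\label{thm!main}
\begin{enumerate}
\item[(a)] For every $\ep>0$ and $r\ge0$, there are a rational homology
sphere $\Si$, of some dimension $d-1$ with $d>2r$, and a subcomplex
$K\subset\Si$, such that
\[
s_j(K)=g_j(K)>0 \quad\hbox{and}\quad |g_j(\Si)|\le\ep\,g_j(K)
\qquad\hbox{for } d/2-r\le j\le d/2.
\]
\item[(b)] There are an oriented normal pseudomanifold $\mu$, of some
dimension $d-1$, and an integer $k$ with $k+1\le d/2$, such that
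\[
g_k(\mu)>0 \quad\hbox{and}\quad g_{k+1}(\mu)>g_k(\mu)^{\langle k\rangle}.
\]
Thus the Hilbert function of $B(\mu)$ is not the $h$-vector of a simplicial
polytope. The excess over Macaulay's bound can be made arbitrarily large
with $d$ and $k$ fixed.
\end{enumerate}
\end{theorem}

The proof starts from the following example of Adiprasito and Hakavuori
\cite{AH}, Appendix~B. We use nothing about it beyond this statement.
\begin{quote}
{\em There is a rational homology sphere $\Si_0$ of dimension $6$ with a set
$U$ of nine vertices, any four of which form a face.}
\end{quote}
Call the other vertices $v_1,\dots,v_m$. After subdividing a facet we may
assume that $m\ge1$. The face ring of $\Si_0$ is Gorenstein of codimension
$m+2$.

\paragraph{Step 1}
For $N\ge1$, replace each $v_i$ by a block $A_i$ of $N$ vertices, and each
vertex of $U$ by a block of $mN$ vertices. In the face ideal of $\Si_0$,
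substitute for each variable the product of the variables in its block.
This gives the face ideal of a complex $\Si_N$ on $10mN$ vertices. It is an
iterated simplicial wedge of $\Si_0$ in the sense of \cite{PB} and
\cite{BBCG}.

The products form a regular sequence, so the substitution is flat and
preserves minimal free resolutions. Hence $\Q[\Si_N]$ is again Gorenstein
of codimension $m+2$. Every vertex lies in a minimal nonface, so $\Si_N$ is
a rational homology sphere, with
\[
d=10mN-m-2.
\]
All the shifts in the resolution are $N$ times those for $\Si_1$. If $H(t)$
is the $h$-polynomial of $\Si_1$, that of $\Si_N$ is therefore
\[
h(t)=H(t^N)\,(1+t+\dots+t^{N-1})^{m+2}.
\]
Write $\Si=\Si_N$ and $C=H(1)$. The constant $C$ does not depend on $N$. The
coefficient of $t^j$ in
\[
(1-t)^2h(t)=H(t^N)\,(1-t^N)^2\,(1+t+\dots+t^{N-1})^m
\]
is $g_j(\Si)-g_{j-1}(\Si)$. The last factor has coefficients at most
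$N^{m-1}$, and $H$ has nonnegative coefficients, so
$|g_j(\Si)-g_{j-1}(\Si)|\le4CN^{m-1}$ for all $j$. Gorenstein symmetry gives
$g_{d+1-j}(\Si)=-g_j(\Si)$. Adding the differences between $j$ and $d+1-j$,
we obtain
\begin{equation}
|g_j(\Si)|\le2C\,(d+1-2j)\,N^{m-1} \qquad\hbox{for } j\le d/2.
\label{eq!small}
\end{equation}

\paragraph{Step 2}
Let $K\subset\Si$ consist of the faces containing none of the blocks
$A_1,\dots,A_m$. Thus
\[
\K[K]=\K[\Si]/\fa,\qquad\hbox{where } \fa=(x_{A_1},\dots,x_{A_m}).
\]
A minimal nonface of $\Si_0$ either contains some $v_i$, or has at least
five vertices in $U$. So every generator of the face ideal of $\Si$ either
lies in $\fa$ or has degree at least $5mN>d/2$.

In degrees $\le d/2$, it follows that $\K[K]$ agrees with the complete
intersection defined by $\fa$ in $10mN$ variables. This complete
intersection has dimension $d+2$, so $(\theta,\ell)$ is a regular sequence
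on it. This is the sense in which $K$ is generically rigid. The quotient by
$(\theta,\ell)$ has Hilbert series $(1+t+\dots+t^{N-1})^m/(1-t)$. Therefore
\begin{equation}
s_j(K)=g_j(K)=N^m \qquad\hbox{for } m(N-1)\le j\le d/2.
\label{eq!big}
\end{equation}
For fixed $r$ and $\ep$ and large $N$, (\ref{eq!small}) and (\ref{eq!big})
prove (a).

\paragraph{Step 3 -- a cycle}
Set $k=\lfloor(d-3)/2\rfloor$, so that $d\ge2k+3$. Fix $N$ large enough that
$k\ge\max(3,mN)$ and
\[
u=N^m-g_k(\Si)>0,
\]
as (\ref{eq!small}) allows. Set $u'=N^m-g_{k+1}(\Si)$. From now on
$\Si,d,k,u,u'$ are fixed.

Enlarge the vertex set of $\Si$ to a set $W$ of $n$ vertices, where $n$ is
chosen below, and take further vertices $b_0,\dots,b_d$. Solving $\theta=0$
for the variables at $b_1,\dots,b_d$ identifies $S$ with the polynomial ring
in $x_{b_0}$ and the $x_v$ with $v\in W$. We also write $\fa$ for the ideal
of $S$ generated by the $x_{A_i}$.

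Call $\si\subset W$ {\em admissible} if it contains no block $A_i$. For each
admissible $\si$ and each $\be\subset\{b_1,\dots,b_{k+1}\}$ with
$|\be|=|\si|$, form the set
\[
G=\si\cup\bigl(\{b_0,\dots,b_d\}\setminus\be\bigr)
\]
of $d+1$ vertices. Let $\hgt G$ be the largest index occurring in $\be$, or
0 if $\be$ is empty, and put
\[
\rho(G)=\si\cup\bigl(\{b_1,\dots,b_{\hgt G}\}\setminus\be\bigr).
\]
This subset of $G$ has $\hgt G$ elements. Order the sets $G$ first by
$|\si|$ and then by height.

Then $\rho(G)$ lies in no earlier set. Indeed, suppose that
$\rho(G)\subset G'\ne G$, where $G'$ comes from $\si',\be'$. We have
$\si\subset\si'$, so $G'$ is later unless $\si=\si'$. In that case
$\be'\cap\{b_1,\dots,b_{\hgt G}\}\subset\be$. As $\be'\ne\be$ and
$|\be'|=|\be|$, this forces $\hgt G'>\hgt G$.

We claim that
\begin{equation}
\bigl\{f\in S_j\bigm| f(p_G)=0 \hbox{ for all } G\bigr\}=\fa_j
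\qquad\hbox{for } j\le k+1.
\label{eq!pts}
\end{equation}
No $G$ contains a block, so $\fa$ vanishes at every $p_G$. There are
$\binom j{|\si|}$ monomials of degree $\le j$ with support $\si$, so
\[
\dim(S/\fa)_j=\sum_{\si\ \mathrm{admissible}}\binom j{|\si|}.
\]
This is also the number of sets $G$ of height $\le j$. For these sets, the
values of the monomials $x_{\rho(G)}x_{b_0}^{j-\hgt G}$ at the points $p_G$
form a triangular matrix with nonzero diagonal. So these points impose
independent conditions on $S_j$, and (\ref{eq!pts}) follows.

Now set
\[
\mu_1=[\Si]+\sum_G\partial G.
\]
The set $\rho(G)\cup\{b_0\}$ has at most $k+2$ elements, is not a face of
$\Si$, and lies in no earlier $G'$. Since $k+1\le d-(k+2)$,
Lemma~\ref{lem!add},~(i) applies in every degree $j\le k+1$. Together with
(\ref{eq!pts}), it identifies $B(\mu_1)_j$ with the image of $S_j$ in
$(S/\fa)_j\oplus B([\Si])_j$. Since $B([\Si])/\fa=\K[K]/(\theta)$, this image
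has dimension
\[
\dim(S/\fa)_j+\dim B([\Si])_j-\dim\bigl(\K[K]/(\theta)\bigr)_j.
\]
Take first differences, using the complete intersection description of
$\K[K]$ in Step~2. In the notation of Lemma~\ref{lem!mac}, we get
\[
g_k(\mu_1)=\gamma_k-u \quad\hbox{and}\quad g_{k+1}(\mu_1)=\gamma_{k+1}-u'.
\]
By that lemma, for large $n$ the cycle $\mu_1$ satisfies the inequalities of
(b), with an excess as large as we please.

\paragraph{Step 4 -- a pseudomanifold}
Let $\Gamma$ always denote the complex generated by $\Si$ and all the
simplexes used so far. Call the addition of $\pm\partial G$ to a cycle a
{\em small move} if $G$ has a vertex or an edge not in $\Gamma$. By
Lemma~\ref{lem!add},~(ii), a small move adds 1 to $\dim B_j$ for
$2\le j\le d-2$. It therefore preserves $g_k$ and $g_{k+1}$. It remains to
turn $\mu_1$ into a normal pseudomanifold by small moves.

Stellar subdivision of a facet $F$ at a new vertex $w$ is a small move, with
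$G=F\cup\{w\}$. Stellar subdivision of a ridge $\tau$ with link $\{v,v'\}$
consists of two small moves. The first uses $\tau\cup\{w,v\}$, with new
vertex $w$, and the second uses $\tau\cup\{w,v'\}$, with new edge $wv'$.

In each summand $\partial G$ of $\mu_1$, subdivide all the facets and then
all the original ridges, using a new vertex every time. Each ridge of the
resulting sphere contains a vertex belonging to no other summand. The cycle
is now a sum of oriented rational homology spheres, no two of which share a
ridge. So its coefficients are $\pm1$, and each ridge lies in exactly two
facets.

\paragraph{Step 5 -- normality}
Let $\mu$ be a cycle with these two properties. Define its {\em defect} as
the sum, over its faces $\tau$ with $|\tau|\le d-2$, of the number of
components of $X_\tau$ minus one. Subdividing a facet does not change the
defect. We show that a positive defect can be lowered by small moves that
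keep both properties.

Choose $\tau$ and facets $F,F'$ in different components of $X_\tau$, and set
$q=d-|\tau|\ge2$. Subdivide $F$, pass to a new facet that omits an old vertex
outside $\tau$, and repeat. After $q$ subdivisions we reach a facet
$\tau\cup\al$, where $\al=\{a_1,\dots,a_q\}$ consists of new vertices. In the
same way $F'$ yields a facet $\tau\cup\al'$, with $\al'=\{a'_1,\dots,a'_q\}$.
These two facets lie in different components of $X_\tau$, and no edge of
$\Gamma$ joins $\al$ to $\al'$. The simplexes
\[
G_i=\tau\cup\{a_i,\dots,a_q\}\cup\{a'_1,\dots,a'_i\},\qquad i=1,\dots,q,
\]
form a stacked ball. Its boundary $\Theta$ is a polytopal sphere having
$\tau\cup\al$ and $\tau\cup\al'$ as facets.

Orient $\Theta$ so that $\tau\cup\al$ cancels in $\mu+[\Theta]$. After
exchanging the names $a'_1$ and $a'_2$ if necessary, $\tau\cup\al'$ cancels
too. Adding $[\Theta]=\sum\pm\partial G_i$ is a sequence of small moves,
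because the edge $a_qa'_i$ first appears in $G_i$. The faces common to $\mu$
and $\Theta$ are the subsets of the two cancelled facets. These facets have
no common ridge, since $q\ge2$. So $\mu+[\Theta]$ again has coefficients
$\pm1$ and two facets on each ridge.

Consider the effect on $X_\si$, where $|\si|\le d-2$. If $\si\notin\Theta$ it
is unchanged, and if $\si$ is a face of $\Theta$ only, it is connected. For
the remaining faces, recall that the graph of facets of $\Theta$ containing
$\si$ is $(d-|\si|)$-connected, by Balinski's theorem.
\begin{itemize}
\item If $\si$ lies in exactly one cancelled facet, that vertex of $X_\si$ is
replaced by a connected graph. The number of components is unchanged.
\item If $\si\subset\tau$ and $|\si|\le d-3$, the two cancelled vertices of
$X_\si$ are replaced by a single connected graph. The number of components
does not increase, and it drops when $\si=\tau$.
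\item If $\si=\tau$ and $q=2$, two different circuits of $X_\tau$ are cut open
and joined into one.
\end{itemize}
Thus the defect drops. After finitely many repetitions we reach an oriented
normal pseudomanifold with the same $g_k$ and $g_{k+1}$ as $\mu_1$. This
proves (b). \QED

\subsection*{Adiprasito and Hakavuori's example}
It is worth seeing why $\Si_0$ does not already give a numerical failure.
Here $d=7$. The four-element subsets of $U$ give $s_4(\Si_0)\ge1$, so
$\ell\colon B_3\to B_4$ is not onto, and the weak Lefschetz property fails.
But $\dim B_3=\dim B_4$ by symmetry, so the Hilbert function does not
register this. Below the middle degree there are inequalities that could
fail, but there the stresses on the rest of $\Si_0$ are not under control.

Step~1 deals with them without examining them. After wedging at all the
vertices, the $h$-vector varies on a scale of $N$ degrees, and symmetry makes
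it nearly stationary at the middle. This gains a factor of $N$, while the
whole complexity of $\Si_0$ enters only through $m$ and $C$. The subcomplex
$K$ has no such symmetry, and its Hilbert function keeps rising.

Step~3 turns this comparison into a failure of Macaulay's inequality, by
absorbing the stresses of $K$ into an algebra of almost maximal growth. The
glueing is modelled on the connected sum of Gorenstein rings \cite{AAM}.
Enlarging an inverse system by powers of linear forms is a familiar way to
alter Hilbert functions; see \cite{IK}.

\section{Applications}\label{sec:appl}

\subsection{Face numbers}
Take $\Si$ and $K$ as in Theorem~\ref{thm!main},~(a), with $\ep<1$. Then
{\em no homology sphere over $\F_2$ with the same $f$-vector as $\Si$
contains a copy of $K$}. In particular, no triangulated sphere or simplicial
polytope with this $f$-vector does. For the calculation (\ref{eq!big}) is
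valid in any characteristic, and if $K\subset\Si'$ with $\Si'$ a homology
sphere over $\F_2$ of dimension $d-1$, then (\ref{eq!two}) gives
\[
g_j(\Si')=s_j(\Si')\ge s_j(K)=N^m>g_j(\Si)
\]
for $j=\lfloor d/2\rfloor$. Thus the lower bound on $g_j$ supplied by a rigid
subcomplex fails for rational homology spheres by an arbitrarily large
factor.

\subsection{A monomial ideal that shrinks before the middle}
Let $B=\K[\Si_N]/(\theta)$. By (\ref{eq!small}) and (\ref{eq!big}), for large
$N$ we have
\[
\dim(\fa B)_j-\dim(\fa B)_{j-1}=g_j(\Si_N)-N^m\le-\tfrac12N^m
\]
whenever $1\le d+1-2j\le N/(4C)$. The length of this range is a fixed
positive proportion of $d$.

In each of these degrees, every linear form maps $(\fa B)_{j-1}$ into the
smaller space $(\fa B)_j$. So no linear form is injective on $B_{j-1}$, and
no $p\times p$ matrix of linear forms is injective on $B_{j-1}^{\oplus p}$.
Hence the inequality $g_j\ge0$ for rational homology spheres cannot be proved
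by any injection $B_{j-1}\to B_j$ that preserves monomial ideals.

\subsection{Positive characteristic}
The proof uses the characteristic only to know that $\Si_0$ is a homology
sphere over $\K$. Its finitely many links have torsion at finitely many
primes. So Theorem~\ref{thm!main} also holds in all but finitely many positive
characteristics, with homology taken over the prime field. By (\ref{eq!two}),
characteristic~2 is an exception. In particular, the Hilbert function of the
pseudomanifold in (b) depends on the characteristic.

\subsection{Related results on Gorenstein rings}
For homology spheres, stellar subdivision is an instance of Kustin--Miller
unprojection \cite{PR}, as B\"ohm and Papadakis \cite{BP} showed. Face rings
are thus a testing ground for the general problem of describing the
Gorenstein rings of high codimension and their Hilbert series.

In characteristic~2, Adiprasito, Katz, Oba, Papadakis and Petrotou
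\cite{AKOPP} prove the generic strong Lefschetz property for all $F$-pure
standard graded Gorenstein rings of positive dimension. Without a condition
on singularities, Hibi and Miyashita \cite{HM} construct Gorenstein domains
over $\Q$ with nonunimodal $h$-vector. Theorem~\ref{thm!main},~(b) differs from
their examples in that it concerns a class of algebras for which the numerical
statement is a theorem in characteristic~2.

\subsection{Rational homology spheres}\label{ssec!open}
The pseudomanifold in (b) is not claimed to be a homology sphere, and its
Hilbert function need not be its combinatorial $h$-vector. We have not decided
whether every rational homology sphere has the $f$-vector of a simplicial
polytope.

A counterexample would follow if the subcomplex $K$ in (a) could be replaced
by a rational homology ball of dimension $d-1$. Indeed, let $D$ be the
complementary ball, and write $h^\circ=h(\Si)-h(K)$, so that
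$h_i(D)=h^\circ_{d-i}$. If $\Delta$ is a simplex with $L$ vertices, counting
faces shows that the $h$-polynomial of the homology sphere
$\partial(\Delta*D)$ is
\[
\frac{h_D(t)-t^Lh^\circ(t)}{1-t}\,.
\]
For $L=d+1-2j$ its middle $g$-number is
$h^\circ_j-h^\circ_{j-1}=g_j(\Si)-g_j(K)$, which would be negative. We do not
know whether such a ball exists.

\end{document}
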